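\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\qed{\hfill $\Box$\medskip}
\def\IC{{\bf C}}
\def\IR{{\bf R}}
\def\IH{{\bf H}}
\def\IZ{{\bf Z}}
\def\IQ{{\bf Q}}
\def\bA{{\bf A}}
\def\cS{{\cal S}}
\def\cV{{\cal V}}
\def\cW{{\cal W}}
\def\tr{{\rm tr}\,}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\la{\langle}
\def\ra{\rangle}
\def\ve{\varepsilon}

\begin{document}
\begin{center}
{\large{\bf Conditions for Hermitian matrices to have\\
a common diagonal or scalar compression}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent
{\large{\bf Abstract}}

\sl
It is shown that every $m$-tuple of $n$-by-$n$ Hermitian matrices has a
common $k$-by-$k$ diagonal compression if and only if
$n>(\lfloor m/2\rfloor+1)(k-1)$. This determines the least zero-error
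classical capacity of a quantum channel with $n$-dimensional input and a
given number of independent error products. Scalar compressions, that is,
quantum codes, were conjectured by Weaver to exist when $n>(m+1)(k-1)$.
We prove this for semidefinite matrices of rank at most $k$. For arbitrary
matrices we prove existence when $n>(m+1)(k-\frac1{2k})$, and for $k=3,4$
when $n>(m+1)(k-\frac12)$. The coefficient $k-\frac1{2k}$ is shown to be
the exact limit of the minimization method used in earlier work. The
conjecture itself remains open.

\rm

\section{Introduction}

Let $\bA=(A_1,\dots,A_m)$ be an $m$-tuple of $n\times n$ Hermitian matrices.
A {\it compression of order $k$} is a tuple $(X^*A_1X,\dots,X^*A_mX)$, where
$X$ is $n\times k$ and $X^*X=I_k$. It is {\it diagonal} or {\it scalar} if all
its members are. The scalar compressions make up the {\it joint rank-$k$
numerical range}
$$\Lambda_k(\bA)=\{\lambda\in\IR^m: X^*A_jX=\lambda_jI_k \hbox{ for all } j,
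\hbox{ for some } X \hbox{ with } X^*X=I_k\};$$
see \cite{CKZ,LP}. Suppose $I,A_1,\dots,A_m$ span the same space $\cS$ as the
products $E_a^*E_b$ of the Kraus operators of a quantum channel. Then a diagonal
compression is a zero-error code for $k$ classical messages, and a scalar
compression is a quantum error correcting code of dimension $k$
\cite{DSW,KLV}. So the following question is basic.

\medskip\noindent
{\bf Problem} Find the least $n=D(m,k)$ for which every $\bA$ has a diagonal
compression of order $k$, and the least $n=S(m,k)$ for which every $\bA$ has a
scalar one.

\medskip
Knill, Laflamme and Viola \cite{KLV} bounded both numbers. Their greedy
construction, as refined by Weaver \cite{W}, gives $D(m,k)\le m(k-1)+1$.
Li, Poon and Sze \cite{LPS} proved that $S(2,k)=3k-2$. Weaver \cite{W} observed
that
\begin{equation}\label{conj}
S(m,k)\ge (m+1)(k-1)+1,
\end{equation}
by taking $m+1$ projections of rank $k-1$ with sum $I$, and conjectured that
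equality holds. Recently Zhang \cite{Z} proved that $S(m,k)\le (m+1)k-1$ for
$k\ge2$, and Liu \cite{Liu} proved the conjecture for $k=2$. Both minimize the
distance of a compression from the scalars, and use a sum of second variations
to exclude a positive local minimum.

In the next section we solve the first half of the problem completely:
$$D(m,k)=(\lfloor m/2\rfloor+1)(k-1)+1 .$$
This is the exact Tur\'an theorem for the independence number of the
non-commutative graphs of \cite{DSW}.

We do not settle the second half. We prove the conjectured bound for
semidefinite matrices of rank at most $k$. In general we lower the coefficient
of $m$ in Zhang's bound from $k$ to $k-\frac1{2k}$, and we show that for
$k\ge3$ positive local minima do occur below this value. Thus the method of
\cite{Liu,Z} cannot reach (\ref{conj}). For $k=3$ and $k=4$, that is, for a
qutrit and for two qubits, we pass this barrier and reach $k-\frac12$, which
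closes half of the gap. The idea is to solve some of the equations by Morse
theory, and the others by a theorem of Borsuk--Ulam type.

Euler classes have been used to produce zero entries under unitary similarity
in \cite{AD}, and to produce real orthonormal frames in \cite{BK}. Sums of second
variations appear in \cite{Liu,Z} and, for other purposes, in \cite{B}. Our use of
quaternionic variations was prompted by the same circle of ideas as \cite{Liu}.

\section{Results and proofs}

Throughout, $A_0=I_n$ and $d=m+1$. We write $M_{p,q}$ for the complex
$p\times q$ matrices, and $M^\circ$ for the traceless part of a square matrix $M$.

\begin{theorem}\label{diag}
Let $r=\lfloor m/2\rfloor+1$. If $n>r(k-1)$, then $\bA$ has a diagonal
compression of order $k$.
\end{theorem}

\it Proof. \rm
Adding a zero matrix if necessary, we may assume that $d=2r$. Let $P$ be the
product of $k$ copies of the projective space of $\IC^n$, and let $L_a$ be the
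tautological line bundle of the $a$th factor. With $x_a=c_1(L_a^*)$,
$$H^*(P;\IZ)=\IZ[x_1,\dots,x_k]/(x_1^n,\dots,x_k^n).$$
For $a<b$ and $0\le j\le m$, the expression $v_a^*A_jv_b$ is conjugate linear in
$v_a$ and linear in $v_b$. So it is a section of a line bundle isomorphic to
$L_a\otimes L_b^*$. The direct sum of all these bundles has Euler class
$$e=\prod_{a<b}(x_b-x_a)^{2r}.$$
Regard $e$ as a polynomial. If $|x_a|=|x_b|=1$, then
$(x_b-x_a)^2=-x_ax_b|x_b-x_a|^2$. Hence the coefficient of
$(x_1\cdots x_k)^{r(k-1)}$ in $e$ is, up to sign, the mean of
$\prod_{a<b}|x_b-x_a|^{2r}$ over the torus. This mean is positive. (It is Dyson's
constant term.) Since $r(k-1)<n$, we have $e\ne0$ in $H^*(P;\IZ)$.

The sections therefore have a common zero. This gives unit vectors
$v_1,\dots,v_k$ with $v_a^*A_jv_b=0$ for all $a\ne b$ and all $j$. They are
orthonormal because $A_0=I$. \qed

The bound cannot be lowered.

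\begin{theorem}\label{sharp}
Let $r=\lfloor m/2\rfloor+1$. If $n\le r(k-1)$, there is an $\bA$ with no
diagonal compression of order $k$.
\end{theorem}

\it Proof. \rm
Put $t=k-1$. Passing to a compression, we may assume that $n=rt$. Let $J$ be the
$r\times r$ nilpotent Jordan block. Take the Hermitian real and imaginary parts of
$J^l\otimes I_t$ for $1\le l\le r-1$. These are $2r-2\le m$ matrices, and we
complete the tuple with zeros.

Identify $v=(v^0,\dots,v^{r-1})\in(\IC^t)^r$ with the polynomial
$v(z)=\sum_iv^iz^i$. On the unit circle, the Fourier coefficients of $u(z)^*v(z)$
are the numbers $u^*(J^l\otimes I_t)v$ and $u^*(J^l\otimes I_t)^*v$ with
$0\le l<r$. So the columns $v_1,\dots,v_k$ of a diagonalizing $X$ would satisfy
$v_a(z)^*v_b(z)=0$ for $a\ne b$ and $|z|=1$. At a point $z$ where none of them
vanishes, we would obtain $k$ nonzero orthogonal vectors in $\IC^{k-1}$. \qed

Let $\alpha(\cS)$ be the largest order of a common diagonal compression of the
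members of $\cS$. The zero-error classical capacity of the channel is
$C_0=\lim_{\ell}\ell^{-1}\log\alpha(\cS^{\otimes\ell})$, and every self-adjoint
space of matrices containing $I$ comes from a channel \cite{DSW}.

\begin{corollary}
Among the channels with input space $\IC^n$ and $\dim\cS\le d$, the least value
of $\alpha(\cS)$ is $t=\lceil n/\lceil d/2\rceil\rceil$, and the least value of
$C_0$ is $\log t$.
\end{corollary}

\it Proof. \rm
Theorem \ref{diag} gives $\alpha(\cS)\ge t$, and tensor products of codes give
$\alpha(\cS^{\otimes\ell})\ge t^\ell$. For the example of Theorem \ref{sharp} with
$k=t+1$, repeat the proof with polynomials in $\ell$ variables and values in
$(\IC^t)^{\otimes\ell}$. This gives $\alpha(\cS^{\otimes\ell})\le t^\ell$. \qed

We turn to scalar compressions. It suffices to find a nonzero $V\in M_{n,k}$ such
that $V^*A_jV$ is scalar for $0\le j\le m$, since a multiple of $V$ is then an
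isometry. The first result applies, for instance, to every measurement with $m+1$
effects of rank at most $k$. It is sharp by the example behind (\ref{conj}).

\begin{theorem}\label{lowrank}
Suppose the span of $I,A_1,\dots,A_m$ has a basis of positive semidefinite matrices
of rank at most $k$. If $n>(m+1)(k-1)$, then $\Lambda_k(\bA)\ne\emptyset$.
\end{theorem}

\it Proof. \rm
Write the basis as $X_j^*X_j$ with $X_j\in M_{k,n}$ and $1\le j\le q$, where
$q\le m+1$. The map $x\mapsto(X_1x,\dots,X_qx)$ is injective because $I$ is in the
span. Its range is thus the kernel of a matrix $[C_1\ \cdots\ C_q]$ with
$C_j\in M_{p,k}$, where $p=qk-n<q$.

Let $G=U(k)$. Let $E_s$ be the $s$-fold join of $G$, which consists of the tuples
$(t_1U_1,\dots,t_sU_s)$ with $U_j\in G$, $t_j\ge0$ and $\sum t_j=1$. The spaces
$E_s/G$ filter the classifying space $BG$. Let $F^s$ be the kernel of the
restriction from $H^*(BG;\IQ)=\IQ[c_1,\dots,c_k]$ to $E_s/G$. By \cite{M1,RS}, there
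is a spectral sequence of algebras which starts from
${\rm Ext}_{H_*(G;\IQ)}(\IQ,\IQ)$ and ends at $\bigoplus_sF^s/F^{s+1}$. Since
$H_*(G;\IQ)$ is an exterior algebra on odd generators, the initial term is a
polynomial algebra on classes of filtration one and even total degree. So the
sequence collapses, and $F^s=(c_1,\dots,c_k)^s$. As $p<q$, it follows that
$c_k^p\ne0$ on $E_q/G$.

The map $(t_jU_j)_j\mapsto\sum_jt_jC_jU_j$ commutes with right multiplication by
$G$. It is therefore a section of a bundle over $E_q/G$ with Euler class
$\pm c_k^p$, and it must have a zero. At this zero, $t_jU_j=X_jV$ for some nonzero
$V\in M_{n,k}$ and all $j$. Then $V^*X_j^*X_jV=t_j^2I_k$. \qed

For arbitrary matrices we need the following lemma. When $u=0$ it is the
minimization argument of \cite{B,Liu,Z}. For larger $u$ it gives connectivity, as in
the Morse-theoretic proofs of the Lefschetz theorem \cite{M2}.

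\begin{lemma}\label{morse}
Let $Q$ be a homogeneous quadratic map from a real Euclidean space $\cV$ to another.
Let $\Sigma$ be the unit sphere of $\cV$, let $f=\|Q\|^2$ on $\Sigma$, and let
$u\ge0$ be an integer. Suppose that for each $V\in\Sigma$ there are a real vector
space $\cW$ and linear maps $\pi_1,\dots,\pi_s:\cW\to\ker DQ(V)$ with trivial common
kernel, such that
$$\dim\cW>su\qquad\hbox{and}\qquad\sum_{i=1}^sQ(\pi_iw)=0\quad\hbox{for all }w\in\cW.$$
Then for every regular value $\ve>0$ of $f$, the set $\Sigma_\ve=\{f\le\ve\}$
satisfies
$$H^i(\Sigma,\Sigma_\ve;\IZ_2)=0\qquad\hbox{for } i\le u.$$
In particular, $Q$ has a zero on $\Sigma$.
\end{lemma}

\it Proof. \rm
Let $V$ be a critical point with $f(V)>0$. Put $K=\ker DQ(V)$ and
$h(W)=\la Q(V),Q(W)\ra$. Write $K=K_+\oplus K_-$, with $h$ positive definite on $K_+$
and $h\le0$ on $K_-$. If $\dim K_-\le u$, then some $w\ne0$ has $\pi_iw\in K_+$ for
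all $i$, because this imposes at most $su$ linear conditions. But then
$0=\sum_ih(\pi_iw)>0$. Hence $\dim K_->u$.

The gradient of $\|Q\|^2$ at $V$ is $4f(V)V$, and it is orthogonal to $K$. So $K$ is
tangent to $\Sigma$, and for $W\in K$,
\begin{align*}
f\left(\frac{V+tW}{\|V+tW\|}\right)&=\frac{\|Q(V)+t^2Q(W)\|^2}{(1+t^2\|W\|^2)^2}\\
&=f(V)+2t^2\left(h(W)-f(V)\|W\|^2\right)+O(t^4).
\end{align*}
Thus the Hessian of $f$ is negative definite on $K_-$, and every critical point
above the level $0$ has index greater than $u$.

Perturb $f$ slightly in the $C^2$ topology, near its critical points above the level
$\ve$, so that these become nondegenerate. Their indices still exceed $u$
\cite[\S22]{M2}. Hence, up to homotopy, $\Sigma$ is obtained from $\Sigma_\ve$ by
attaching cells of dimension greater than $u$. This proves the first claim. The case
$i=0$ shows that $\Sigma_\ve\ne\emptyset$, and we let $\ve\to0$ through regular
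values. \qed

\begin{theorem}\label{general}
If $n>(m+1)(k-\frac1{2k})$, then $\Lambda_k(\bA)\ne\emptyset$.
\end{theorem}

\it Proof. \rm
Apply Lemma \ref{morse} with $u=0$ to $Q(V)=((V^*A_jV)^\circ)_{0\le j\le m}$ on
$M_{n,k}$. Given $V$, let
$$\cW=\{W\in M_{n,k}: V^*A_jW\in\IR I_k\hbox{ for all }j\}.$$
Its real dimension is at least $2nk-d(2k^2-1)>0$. Let
$\Omega_1,\dots,\Omega_{k^2}$ be an orthonormal basis of the skew-Hermitian matrices,
and put $\pi_iW=W\Omega_i$. Each $V^*A_jW\Omega_i$ is skew-Hermitian, so
$\pi_iW\in\ker DQ(V)$. The $\Omega_i$ are also an orthonormal basis of $M_{k,k}$ over
$\IC$. Hence the $\pi_i$ have trivial common kernel, and
$\sum_i\Omega_i^*M\Omega_i=(\tr M)I_k$ for every $M$. This gives
$\sum_iQ(\pi_iW)=0$. \qed

This improves on \cite{Z} when $m\ge4k$. For fixed $k\ge3$, the next result shows that
no argument which only excludes positive local minima can do better, apart from an
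additive constant. On the Grassmannian of $k$-planes, put
$$F(X)=\sum_{j=1}^m\|(X^*A_jX)^\circ\|^2,\qquad X^*X=I_k,$$
where the norm is the Frobenius norm.

\begin{theorem}\label{barrier}
Suppose $k\ge3$ and $k<n\le k+(k-\frac1{2k})(m-k^2+1)$. Then there is an $\bA$ for which
$F$ has a positive local minimum.
\end{theorem}

\it Proof. \rm
Put $p=m-k^2+1$ and $N=n-k$. A generic choice of $B_1,\dots,B_p\in M_{N,k}$ has the
following property:
\begin{equation}\label{generic}
X\in M_{N,k}\ \hbox{ and }\ B_j^*X\in\IR I_k\hbox{ for all }j\quad\Longrightarrow\quad X=0.
\end{equation}
Indeed, a fixed $X$ of rank $k$ imposes $(2k^2-1)p\ge2kN$ real conditions on the $B_j$,
while such $X$, up to a real factor, depend on $2kN-1$ parameters. A nonzero $X$ of
smaller rank yields a vector $x\ne0$ with $B_j^*x=0$ for all $j$. This is impossible
for generic $B_j$, since $N\le kp$.

Let $K$ be the real space of all $W\in M_{N,k}$ such that every $B_j^*W+W^*B_j$ is
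scalar. Let $Y_1,\dots,Y_{k^2-1}$ be a basis of the traceless Hermitian $k\times k$
matrices. We claim that there are Hermitian matrices $D_l$ such that
\begin{equation}\label{pos}
h(W)=\sum_l\tr(D_lWY_lW^*)>0\qquad\hbox{for all nonzero }W\in K.
\end{equation}
If not, the separation theorem gives a finitely supported random unit vector $W\in K$
with ${\bf E}\,WY_lW^*=0$ for all $l$. Its columns then satisfy
${\bf E}\,w_aw_c^*=\delta_{ac}\rho$, where $\rho$ is nonzero and positive
semidefinite. Put $\xi^j=B_j^*W$. Then $\xi^j_{ba}=-\overline{\xi^j_{ab}}$ for $a\ne b$,
and
$${\bf E}\,\xi^i_{ba}\overline{\xi^j_{ec}}=\delta_{ac}(B_i^*\rho B_j)_{be}.$$
So whenever $a\notin\{b,e\}$,
$$(B_i^*\rho B_j)_{be}={\bf E}\,\xi^i_{ba}\overline{\xi^j_{ea}}
={\bf E}\,\overline{\xi^i_{ab}}\xi^j_{ae}
=\delta_{be}\overline{(B_i^*\rho B_j)_{aa}}.$$
Since $k\ge3$, this forces $B_i^*\rho B_j\in\IR I_k$ for all $i,j$. By (\ref{generic}),
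$\rho B_j=0$ for all $j$. Then every $B_j^*$ annihilates the columns of $\rho$, and
(\ref{generic}) gives $\rho=0$. This contradiction proves (\ref{pos}).

For $\ve\ge0$, let $\bA_\ve$ consist of the $m$ matrices
$$\begin{pmatrix}0&B_j^*\\B_j&0\end{pmatrix},\qquad
\begin{pmatrix}\ve Y_l&0\\0&D_l\end{pmatrix}.$$
Suppose the graph of a small $W\in M_{N,k}$ gives a scalar compression. Then
$$B_j^*W+W^*B_j=\lambda_j(I+W^*W),\qquad \ve Y_l+W^*D_lW=\mu_l(I+W^*W).$$
Taking traces gives $\lambda_j=O(\|W\|)$ and $\mu_l=O(\|W\|^2)$, uniformly in $\ve$.
By the first equations, $W$ is within $O(\|W\|^3)$ of $K$. Hence
$h(W)\ge c\|W\|^2$ for a constant $c>0$. Pairing the second equations with the $Y_l$
gives
$$\ve\sum_l\tr Y_l^2+h(W)=O(\|W\|^4).$$
So, in a closed ball about $W=0$ that does not depend on $\ve$, the only solution is
$W=0$ with $\ve=0$. For small $\ve>0$, the minimum of $F$ over this ball is therefore
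positive, and it is attained in the interior. \qed

In spite of these local minima, a smaller coefficient can be reached when $k$ is $3$
or $4$. The next theorem improves on \cite{Z} for every $m\ge4$.

\begin{theorem}\label{half}
Let $k=3$ or $k=4$. If $n>(m+1)(k-\frac12)$, then $\Lambda_k(\bA)\ne\emptyset$.
\end{theorem}

\it Proof. \rm
Identify $\IC^n$ with $\IR^N$, where $N=2n>(2k-1)d$. Write
$$x^*A_jy=x^TS_jy+i\,x^TT_jy,\qquad 0\le j\le m,$$
with $S_j$ real symmetric and $T_j$ real skew-symmetric. We need vectors
$v_a\in\IR^N$, $k$ in number and not all zero, such that each matrix $(v_a^TS_jv_b)$ is
scalar and each matrix $(v_a^TT_jv_b)$ is zero.

Let $e_0=1,e_1,e_2,e_3$ be the standard orthonormal basis of the quaternions $\IH$.
Put $E=\IH$ if $k=4$, and $E=\Im\IH$ if $k=3$. The indices $a,b$ run over the basis
vectors that lie in $E$. We encode the $v_a$ as $V=\sum_av_ae_a\in\cV=E^N$, and write
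$V^*=\overline V^{\,T}$. Define $Q(V)$ to be the list of the matrices
$$(v_a^TS_jv_b)^\circ,\qquad 0\le j\le m,$$
together with the quaternions $V^*T_jV$ if $k=4$. Define also
$$\Psi(V)=(V^TT_j\overline V)_{0\le j\le m}\in(\Im\IH)^d.$$
Fix $j$ and put $t_{ab}=v_a^TT_jv_b$, with $v_0=0$ if $k=3$. The coefficients of $e_1$
in $V^*T_jV$ and $V^TT_j\overline V$ are $2(t_{01}-t_{23})$ and $-2(t_{01}+t_{23})$. The
other coefficients follow by permuting $1,2,3$ cyclically. So it suffices to find a
common zero of $Q$ and $\Psi$ on the unit sphere $\Sigma$ of $\cV$.

\medskip
We first check that Lemma \ref{morse} applies to $Q$ with $s=4$ and $u=3d$. Given $V$,
let $\cW$ consist of the $w\in\IH^N$ such that, for every $j$,
\begin{itemize}
\item[(i)] there is $\phi_j\in\IH$ with $v_a^TS_jw=e_a\phi_j$ for all $a$;
\item[(ii)] if $k=4$, then $V^*T_jw=0$.
\end{itemize}
These are at most $8d$ real conditions if $k=3$, and at most $16d$ if $k=4$. In both cases
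$$\dim_\IR\cW\ge4N-4(2k-4)d>12d.$$
The space $\cW$ is closed under right multiplication by quaternions. Let $p:\IH\to E$
be the orthogonal projection, applied entrywise, and put $\pi_cw=p(we_c)$ for
$0\le c\le3$. These four maps have trivial common kernel.

If $w\in\cW$ and $p(w)=\sum_bw_be_b$, then (i) gives
$$v_a^TS_jw_b+v_b^TS_jw_a=\la e_a\phi_j,e_b\ra+\la e_b\phi_j,e_a\ra
=2\delta_{ab}\Re\phi_j .$$
If $k=4$, then (ii) gives $V^*T_jw+w^*T_jV=0$. Thus $p(w)\in\ker DQ(V)$. As
$we_c\in\cW$, every $\pi_c$ maps $\cW$ into $\ker DQ(V)$.

For $x,y\in\IH$ we have
$$\sum_{c=0}^3\la xe_c,e_a\ra\la ye_c,e_b\ra=\la\bar xe_a,\bar ye_b\ra ,$$
and the part of the right side that is symmetric in $x,y$ is $\delta_{ab}\la x,y\ra$.
Since $S_j$ is symmetric, the matrix components of $\sum_cQ(\pi_cw)$ vanish. If $k=4$,
the other components are
$$\sum_c\bar e_c(w^*T_jw)e_c=4\,\Re(w^*T_jw)=0 .$$
So the lemma applies. For every regular value $\ve>0$ of $\|Q\|^2$ on $\Sigma$,
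\begin{equation}\label{vanish}
H^i(\Sigma,\Sigma_\ve;\IZ_2)=0\qquad\hbox{for } i\le3d.
\end{equation}

Now let $G\cong\IZ_2\times\IZ_2$ act on $\IH$ by the maps $x\mapsto e_cx\bar e_c$. This
action changes the signs of some of the $v_a$. The function $\|Q\|^2$ is invariant, and
$\Psi$ is equivariant. We use Borel equivariant cohomology $H_G^*$ with coefficients in
$\IZ_2$. The representation $\Im\IH$ is the sum of the three nontrivial characters of $G$.
So $(\Im\IH)^d$ has the nonzero Euler class
$$\theta=\bigl(\beta\gamma(\beta+\gamma)\bigr)^d\in H^{3d}(BG;\IZ_2),\qquad
H^*(BG;\IZ_2)=\IZ_2[\beta,\gamma].$$
Since $\Sigma$ is a sphere of dimension $Nk-1\ge3d$, the Gysin sequence shows that
$\theta\ne0$ in $H_G^{3d}(\Sigma)$. By (\ref{vanish}) and the Serre spectral sequence,
$H_G^{3d}(\Sigma,\Sigma_\ve)=0$. Hence $\theta\ne0$ in $H_G^{3d}(\Sigma_\ve)$, and $\Psi$
has a zero in $\Sigma_\ve$. Letting $\ve\to0$ through regular values and using
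compactness, we obtain a common zero of $Q$ and $\Psi$. \qed

Together with (\ref{conj}), this determines the worst case exactly in a range of
dimensions. If $k=3$ or $4$ and $(k-\frac12)d<n\le kd$, then every channel on $\IC^n$ with
$\dim\cS\le d$ has a quantum code of dimension $k$, and some such channel has no larger
one. For every $k\ge3$, Theorem \ref{barrier} shows that a proof of the full conjecture
would have to go beyond excluding positive local minima of $F$.

\begin{thebibliography}{99}

\bibitem{AD} J. An and D.\v Z. Djokovi\'c, Zero patterns and unitary similarity,
J. Algebra 324 (2010), 51--80.

\bibitem{B} D. Beraldo, Forms over nonreal function fields, arXiv:2612.04301.

\bibitem{BK} P.V.M. Blagojevi\'c and R. Karasev, Extensions of theorems of Rattray and
Makeev, Topol. Methods Nonlinear Anal. 40 (2012), 189--213.

\bibitem{CKZ} M.D. Choi, D.W. Kribs and K. \.Zyczkowski, Higher-rank numerical ranges and
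compression problems, Linear Algebra Appl. 418 (2006), 828--839.

\bibitem{DSW} R. Duan, S. Severini and A. Winter, Zero-error communication via quantum
channels, noncommutative graphs, and a quantum Lov\'asz number, IEEE Trans. Inform.
Theory 59 (2013), 1164--1174.

\bibitem{KLV} E. Knill, R. Laflamme and L. Viola, Theory of quantum error correction for
general noise, Phys. Rev. Lett. 84 (2000), 2525--2528.

\bibitem{LP} C.K. Li and Y.T. Poon, Generalized numerical ranges and quantum error
correction, J. Operator Theory 66 (2011), 335--351.

\bibitem{LPS} C.K. Li, Y.T. Poon and N.S. Sze, Condition for the higher rank numerical
range to be non-empty, Linear Multilinear Algebra 57 (2009), 365--368.

\bibitem{Liu} B. Liu, Rank-two scalar compressions and the dimension threshold for a
correctable qubit, arXiv:2612.14414.

\bibitem{M1} J. Milnor, Construction of universal bundles, II, Ann. of Math. 63 (1956),
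430--436.

\bibitem{M2} J. Milnor, Morse Theory, Princeton University Press, 1963.

\bibitem{RS} M. Rothenberg and N.E. Steenrod, The cohomology of classifying spaces of
$H$-spaces, Bull. Amer. Math. Soc. 71 (1965), 872--875.

\bibitem{W} N. Weaver, The ``quantum'' Tur\'an problem for operator systems, Pacific
J. Math. 301 (2019), 335--349.

\bibitem{Z} Y. Zhang, Scalar compressions and asymptotically optimal tough error models,
preprint, November 2026; as described in \cite{Liu}.

\end{thebibliography}

\end{document}
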